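\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\title[Simultaneous popular differences by a second moment]{Simultaneous popular polynomial differences by the second moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Conlon, Dong, and Hong says that if $P_1,\dots,P_k\in\ZZ[t]$ are linearly independent and vanish at $0$, and $p$ is a large prime, then every $A\subseteq\FF_p$ has a nonzero difference $d$ that is popular for all subconfigurations of $x,x+P_1(d),\dots,x+P_k(d)$ at once. We give a short proof. Like the earlier proofs, it starts from Peluse's count of polynomial progressions. The rest consists of one extremal choice, the parallelogram law, and Chebyshev's inequality.

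We also shorten the same authors' construction of subsets of $\FF_p^n$ in which $d$ and $2d$ are never both popular for three-term arithmetic progressions.
\end{abstract}

\maketitle

\section{Introduction}

By Szemer\'edi's theorem \cite{S75} and its extension by Bergelson and Leibman \cite{BL96}, dense sets of integers contain every pattern $x,x+P_1(d),\dots,x+P_k(d)$ in which the $P_i$ are integer polynomials vanishing at $0$. A difference $d$ is called popular for such a pattern if the pattern occurs with that difference at least as often, up to a small error, as it would in a random set of the same density. Green \cite{G05} showed that three-term arithmetic progressions always have nonzero popular differences. In the ergodic setting, Frantzikinakis and Kra \cite{FK06} found popular differences for linearly independent polynomials, and Lyall and Magyar \cite{LM11} found differences that are popular for several two-point polynomial patterns at once.

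Conlon, Dong, and Hong \cite{CDH} recently combined the last two phenomena over $\FF_p$. To state their theorem, put $P_0=0$ and, for $f:\FF_p\to[0,1]$ and nonempty $S\subseteq\{0,\dots,k\}$, write
\[
    I_S(f)(d):=\EE_{x\in\FF_p}\prod_{i\in S}f(x+P_i(d)).
\]

\begin{theorem}[Conlon--Dong--Hong]\label{thm:main}
Let $k\ge1$ and let $\cP=\{P_1,\dots,P_k\}\subset\ZZ[t]$ be linearly independent, with $P_i(0)=0$ for all $i$. For each $\varepsilon>0$ there is $p_0=p_0(\varepsilon,\cP)$ with the following property. If $p\geq p_0$ is prime and $A\subseteq\FF_p$ has density $\alpha$, then some $d\in\FF_p\setminus\{0\}$ satisfies
\[
    I_S(1_A)(d)\geq\alpha^{|S|}-\varepsilon
\]
for all nonempty $S\subseteq\{0,\dots,k\}$.
\end{theorem}

In \cite[Theorem 1.1]{CDH} the subconfigurations are indexed by $\omega\in\{0,1\}^k$, which corresponds to $S=\{0\}\cup\{i:\omega_i=1\}$. Allowing $0\notin S$ costs nothing, as was noted in \cite{GG}.

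A theorem of Peluse \cite{P19} evaluates the average of $I_S(1_A)(d)$ over $d$, and so gives popular differences for each $S$ separately. The problem is to make one $d$ work for every $S$. We know of three solutions, all of which take Peluse's theorem, or a generalization of it, as an input. The original one \cite{CDH} uses the arithmetic regularity lemma, a $U^2$-estimate for the counting operator, and the equidistribution of polynomials in Bohr sets. Shao and Zhang \cite{SZ}, who treat more general patterns, compare mixed moments of all orders to pass to a linear problem, which they then solve by regularity. Guo and Guo \cite{GG} avoid regularity and obtain $p_0\leq\exp(O_\cP(1/\varepsilon))$. They use dependent random choice to build a truncated, size-biased mixture of product weights and bound its marginals. They then majorize each bad event by a polynomial of degree of order $1/\varepsilon$ and compare weighted moments up to that degree.

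Our main purpose is to show that a mean and a variance suffice. We choose a probability density $w$ on $\FF_p$ that maximizes a penalized $L^2$ energy, and we weight each $d$ by the $w$-count of configurations with difference $d$. Under this weighting, $I_S(1_A)$ has mean at least $\alpha^{|S|}-o(1)$ by convexity, and it has small variance because $w$ is a maximizer. Hence most $d$ are popular for every $S$. The deduction needs no regularity lemma, Fourier analysis, dependent random choice, or polynomial approximation. It gives $p_0\leq\exp(O_\cP(\varepsilon^{-4}))$, which is weaker than the bound in \cite{GG} but far below tower type.

Both halves of the argument have precedents. Peluse's theorem is applied to products of translates to compute a second moment in \cite[Lemma 3.2]{CDH}, all moments in \cite[Proposition 3.5]{SZ}, and moments against one weight common to all $S$ in \cite[Lemma 2.3]{GG}. Our moment computation is of the last kind. Lemma~\ref{lem:weight}, which supplies $w$, is a variational form of the pinning, or correlation rounding, lemma of Montanari \cite{M08}, Barak, Raghavendra, and Steurer \cite{BRS11}, and Raghavendra and Tan \cite{RT12}. Its proof uses linear tilts like those in Eldan's stochastic localization \cite{E20}. What we add is the observation that this pairwise decorrelation makes all the counts $I_S$ concentrate, whatever the size of $S$.

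Conlon, Dong, and Hong also showed that simultaneous popularity can fail for linear patterns. For $f:\FF_p^n\to[0,1]$, let $I_3(f)(d):=\EE_{x\in\FF_p^n}f(x)f(x+d)f(x+2d)$.

\begin{theorem}[Conlon--Dong--Hong]\label{thm:negative}
There is an absolute constant $c>0$ such that, if $p$ is a large enough prime and $n$ is large enough, then some $A\subseteq\FF_p^n$ of density $\frac12+o_n(1)$ satisfies
\[
    \min\{I_3(1_A)(d),I_3(1_A)(2d)\}\leq\frac18-c
    \qquad\text{for all }d\neq0.
\]
\end{theorem}

For this result we keep the plan of \cite{CDH}, which is to round a function of a quadratic form at random. The function is found there by approximating a bump function and solving a recursion along doubling chains. We read it off from the Poisson kernel instead.

Section~\ref{sec:prelim} sets out the notation and states Peluse's theorem. Sections~\ref{sec:main} and~\ref{sec:negative}, which are independent of each other, contain the two proofs, and Section~\ref{sec:remarks} records what else the first of them yields.

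\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

The symbol $\EE$ denotes a uniform average, taken over $\FF_p$ in Sections~\ref{sec:prelim} and~\ref{sec:main} and over $\FF_p^n$ in Section~\ref{sec:negative}. We put $\|g\|_2^2:=\EE_x|g(x)|^2$, $\|g\|_\infty:=\max_x|g(x)|$, and $e_p(t):=e^{2\pi it/p}$. Subscripts in $O(\cdot)$ list the parameters on which the constant may depend.

A \emph{weight} is a function $w:\FF_p\to[0,\infty)$ with $\EE w=1$. The weights form a compact subset of $\RR^{\FF_p}$, and each of them has $\|w\|_\infty\geq1$.

\subsection{Counting polynomial progressions}

The following is the only external result used in the proof of Theorem~\ref{thm:main}. It is the case of \cite[Theorem 2.1]{P19} with no additive characters, the finitely many small primes being absorbed into $C$.

\begin{theorem}[Peluse]\label{thm:peluse}
Let $\cP$ be as in Theorem~\ref{thm:main} and let $P_0=0$. There are $C,\gamma>0$, depending only on $\cP$, such that, for all primes $p$ and all $f_0,\dots,f_k:\FF_p\to[0,1]$,
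\[
    \Bigl|\EE_{y,d}\prod_{i=0}^kf_i(y+P_i(d))-\prod_{i=0}^k\EE f_i\Bigr|\leq Cp^{-\gamma}.
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first choose the weight and then compute the variance. Given $f:\FF_p\to[0,1]$ and a weight $w$, define
\[
    g_w(x):=\EE_y\,w(y)f(x+y),
    \qquad
    K_w(x,x'):=\EE_y\,w(y)f(x+y)f(x'+y).
\]
Both functions take values in $[0,1]$, and $\EE g_w=\EE f$. If $y$ is drawn with density $w$, then $K_w(x,x')-g_w(x)g_w(x')$ is the covariance of $f(x+y)$ and $f(x'+y)$. The next lemma makes this covariance small on average, with a weight that is bounded independently of $p$.

\begin{lemma}\label{lem:weight}
For all $f:\FF_p\to[0,1]$ and $\eta>0$, there is a weight $w$ with $\|w\|_\infty\leq2^{1/\eta^2}$ and
\[
    \EE_{x,x'}\bigl|K_w(x,x')-g_w(x)g_w(x')\bigr|\leq\eta.
\]
\end{lemma}

\begin{proof}
By compactness, we may choose a weight $w$ that maximizes
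\[
    \|g_w\|_2^2-\eta^2\log_2\|w\|_\infty.
\]
The constant weight $1$ shows that the maximum is nonnegative. Since $\|g_w\|_2\leq1$, it follows that $\|w\|_\infty\leq2^{1/\eta^2}$.

Fix $x'$, put $h(x):=K_w(x,x')-g_w(x)g_w(x')$, and consider
\[
    w_\pm(y):=w(y)\Bigl(1\pm\bigl(f(x'+y)-g_w(x')\bigr)\Bigr).
\]
We have $0\leq w_\pm\leq2w$, and $\EE w_\pm=1$ by the definition of $g_w(x')$. Thus $w_+$ and $w_-$ are weights with $\log_2\|w_\pm\|_\infty\leq\log_2\|w\|_\infty+1$. Moreover, $g_{w_\pm}=g_w\pm h$, so the maximality of $w$ gives
\[
    \|g_w\pm h\|_2^2\leq\|g_w\|_2^2+\eta^2.
\]
Averaging over the two signs, we get $\|h\|_2^2\leq\eta^2$. Hence $\EE_x|h(x)|\leq\eta$ for every $x'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\varepsilon\leq1$. With $C$ and $\gamma$ from Theorem~\ref{thm:peluse}, set
\[
    \eta:=\frac{\varepsilon^2}{2^{k+3}(k+2)},
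    \qquad
    M:=2^{(k+1)/\eta^2},
    \qquad
    \delta:=CMp^{-\gamma},
\]
and take $p_0$ so large that $\delta\leq\eta/4$ and $p\geq4M$ whenever $p\geq p_0$. Let $w$ be the weight given by Lemma~\ref{lem:weight} for $f=1_A$. Abbreviate $I_S(f)$ to $I_S$, and define
\[
    W(d):=\EE_y\prod_{i=0}^kw(y+P_i(d)),
    \qquad
    m_s:=\EE_x\,g_w(x)^s\quad(s\geq1).
\]
Then $0\leq W\leq M$, and $\alpha^s\leq m_s\leq1$ by Jensen's inequality.

\begin{enumerate}
\item[1.] (\emph{The moments.})
Fix $S$ of size $s\geq1$ and $j\in\{0,1,2\}$. For every $y$, translating $x$ shows that $I_S(d)=\EE_x\prod_{i\in S}f(x+y+P_i(d))$. Inserting $j$ copies of this identity into the average that defines $W(d)$ gives
\[
    W(d)I_S(d)^j
    =\EE_{x_1,\dots,x_j}\EE_y
    \prod_{i\in S}u(y+P_i(d))\prod_{i\notin S}w(y+P_i(d)),
\]
where $u(y):=w(y)f(x_1+y)\cdots f(x_j+y)$. For $j=0,1,2$, the mean of $u$ is $1$, $g_w(x_1)$, and $K_w(x_1,x_2)$, respectively. Now average over $d$ and, for each fixed $x_1,\dots,x_j$, apply Theorem~\ref{thm:peluse} to the $[0,1]$-valued functions $2^{-1/\eta^2}u$ and $2^{-1/\eta^2}w$. Since $\EE w=1$, we obtain
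\[
    |\EE W-1|\leq\delta,
    \qquad
    |\EE(WI_S)-m_s|\leq\delta,
    \qquad
    |\EE(WI_S^2)-\EE_{x,x'}K_w(x,x')^s|\leq\delta.
\]

\item[2.] (\emph{The variance.})
As $|a^s-b^s|\leq s|a-b|$ for $a,b\in[0,1]$, Lemma~\ref{lem:weight} gives
\[
    \EE_{x,x'}K_w(x,x')^s\leq\EE_{x,x'}\,g_w(x)^sg_w(x')^s+s\eta=m_s^2+s\eta.
\]
Expanding the square and using the three moments, we find that
\begin{align*}
    \EE\bigl(W(I_S-m_s)^2\bigr)
    &\leq(m_s^2+s\eta+\delta)-2m_s(m_s-\delta)+m_s^2(1+\delta)\\
    &\leq s\eta+4\delta\leq(k+2)\eta.
\end{align*}

\item[3.] (\emph{Chebyshev's inequality.})
Let $D$ be the set of $d\in\FF_p$ such that $|I_S(d)-m_{|S|}|\leq\varepsilon$ for all nonempty $S$. Then
\[
    \EE(W1_{\FF_p\setminus D})
    \leq\varepsilon^{-2}\sum_{S\neq\emptyset}\EE\bigl(W(I_S-m_{|S|})^2\bigr)
    \leq\frac{2^{k+1}(k+2)\eta}{\varepsilon^2}=\frac14.
\]
Therefore $M|D|/p\geq\EE(W1_D)\geq1-\delta-\frac14\geq\frac12$.
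\end{enumerate}

It follows that $|D|\geq p/(2M)\geq2$, so $D$ contains some $d\neq0$. For this $d$ and every nonempty $S$, we have $I_S(d)\geq m_{|S|}-\varepsilon\geq\alpha^{|S|}-\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm:negative}}\label{sec:negative}

As in \cite{CDH}, it is enough to construct a function in place of a set.

\begin{proposition}\label{prop:function}
There is an absolute constant $c_0>0$ such that, for all large enough primes $p$ and all $n\geq1$, some $f:\FF_p^n\to[0,1]$ satisfies $|\EE f-\frac12|\leq p^{-n/2}$ and
\[
    \min\{I_3(f)(d),I_3(f)(2d)\}\leq\frac18-c_0+p^{-n/2}
    \qquad\text{for all }d\neq0.
\]
\end{proposition}

To deduce Theorem~\ref{thm:negative}, put each $x$ into $A$ independently with probability $f(x)$. For odd $p$ and $d\neq0$, the points $x,x+d,x+2d$ are distinct, so $I_3(1_A)(d)$ has expectation $I_3(f)(d)$. The density of $A$ has expectation $\EE f$. Adding or removing one point changes each of these $p^n$ random variables by at most $3p^{-n}$. By the bounded differences inequality \cite{McD89}, each of them therefore differs from its expectation by more than $t$ with probability at most $2\exp(-2t^2p^n/9)$. Take $t=p^{-n/4}$. For large $n$ these probabilities sum to less than $1$, so some choice of $A$ satisfies the theorem with $c=c_0/2$.

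The coefficients of $f$ come from the following lemma.

\begin{lemma}\label{lem:poisson}
There are $c_0>0$, an integer $N\geq1$, and real numbers $a_j=a_{-j}$ $(j\in\ZZ)$, vanishing for $|j|>2N$, such that $a_0=\frac12$, $\sum_{j\neq0}|a_j|\leq\frac12$, and the function
\[
    T(\theta):=\sum_{j\in\ZZ}a_j^2a_{2j}e^{2\pi ij\theta}
\]
satisfies $\min\{T(\theta),T(4\theta)\}\leq\frac18-c_0$ for all $\theta\in\RR/\ZZ$.
\end{lemma}

\begin{proof}
Let $\rho:=\cos(\pi/6)$. Summing two geometric series gives the Poisson kernel identity
\[
    R(\theta):=\sum_{j\neq0}(-\rho)^{|j|}e^{2\pi ij\theta}
    =-\frac{2\rho(\rho+\cos2\pi\theta)}{1+2\rho\cos2\pi\theta+\rho^2}.
\]
Thus $R(\theta)<0$ unless $\theta$ is within $\frac1{12}$ of $\frac12$. In that case $4\theta$ is within $\frac13$ of $0$, and so $R(4\theta)<0$. By compactness and uniform convergence, there are $N\geq1$ and $c_1>0$ such that the partial sum $R_N$ over $0<|j|\leq N$ satisfies $\min\{R_N(\theta),R_N(4\theta)\}\leq-c_1$ for all $\theta$.

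For $0<|j|\leq2N$, set $a_j:=\pm\rho^{|j|/4}/(8N)$, with the minus sign exactly when $j\equiv2\pmod4$. These $4N$ numbers have absolute sum at most $\frac12$. Also, $a_j^2a_{2j}$ equals $(8N)^{-3}(-\rho)^{|j|}$ for $0<|j|\leq N$ and vanishes for $|j|>N$. Hence $T=\frac18+(8N)^{-3}R_N$, and we may take $c_0=(8N)^{-3}c_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:function}]
Let $p>6N$, write $Q(x):=x\cdot x$ for $x\in\FF_p^n$, and define
\[
    f(x):=\sum_{|j|\leq2N}a_je_p(jQ(x)).
\]
By Lemma~\ref{lem:poisson}, $f$ takes values in $[0,1]$. For $a\in\FF_p\setminus\{0\}$ and $v\in\FF_p^n$, the average $\EE_xe_p(aQ(x)+v\cdot x)$ is a product of $n$ normalized Gauss sums, so it has modulus $p^{-n/2}$. In particular, $|\EE f-\frac12|\leq p^{-n/2}$.

For $d\neq0$, expanding the three copies of $f$ gives
\[
    I_3(f)(d)=\sum_{|r|,|s|,|j|\leq2N}a_ra_sa_j\,
    \EE_xe_p\bigl((r+s+j)Q(x)+2(s+2j)\,x\cdot d+(s+4j)Q(d)\bigr).
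\]
The integers $r+s+j$ and $s+2j$ have absolute value less than $p$. The inner average therefore has modulus $p^{-n/2}$ if $r+s+j\neq0$, and it vanishes if $r+s+j=0$ but $s+2j\neq0$. In the remaining case, $r=j$ and $s=-2j$, and the average equals $e_p(2jQ(d))$. Since $\sum_j|a_j|\leq1$, we conclude that
\[
    \bigl|I_3(f)(d)-T(2Q(d)/p)\bigr|\leq p^{-n/2}.
\]
Apply this to both $d$ and $2d$. As $Q(2d)=4Q(d)$, the proposition follows from Lemma~\ref{lem:poisson}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Quantitative bounds}

In Section~\ref{sec:main} one may take
\[
    p_0=\max\{4M,(4CM/\eta)^{1/\gamma}\}=\exp(O_\cP(\varepsilon^{-4})),
\]
and the set $D$ has density at least $1/(2M)=\exp(-O_k(\varepsilon^{-4}))$. Guo and Guo \cite{GG} have $\varepsilon^{-1}$ in place of $\varepsilon^{-4}$ in both bounds. On the other hand, the estimate that defines $D$ is two-sided: for $d\in D$, all subconfigurations with $s$ points have density within $\varepsilon$ of the same number $m_s$.

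\subsection*{Other settings}

Lemma~\ref{lem:weight} holds in any finite abelian group, and the polynomials enter the proof of Theorem~\ref{thm:main} only through Theorem~\ref{thm:peluse}. Since Peluse proved that estimate over every field $\FF_q$ of large enough characteristic in terms of $\cP$, with error $O_\cP(q^{-\gamma})$, the proof applies unchanged to such fields once $q$ is large in terms of $\varepsilon$ and $\cP$. It also applies to any $[0,1]$-valued function in place of $1_A$.

\end{document}
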